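\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\ord}{ord}

\title[Exceptional values of $E$-functions]{Exceptional values of $E$-functions:\\ a short proof of the Adamczewski--Rivoal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adamczewski and Rivoal proved that the algebraic points at which a transcendental $E$-function takes an algebraic value can be computed, along with these values. We give a short proof of their theorem. If $p_sf^{(s)}+\cdots+p_1f'+p_0f=q$ is the minimal inhomogeneous equation of $f$, we show that the non-zero points in question are exactly the non-zero roots $\alpha$ of $\gcd(p_1,\ldots,p_s)$, and that $f(\alpha)=q(\alpha)/p_0(\alpha)$. Hence no removal of singularities is needed. The equation itself is found by linear algebra, from a degree bound that follows from Cramer's rule and the residue theorem. Beyond textbook facts, we quote only a vanishing theorem of Andr\'e and Beukers, on which the earlier proofs also depend.
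\end{abstract}

\maketitle

\section{Introduction}

Siegel \cite{Si} introduced $E$-functions in 1929 in order to carry the theorems of Hermite and Lindemann over to other solutions of differential equations. We view $\Qbar$ as a subfield of $\C$ and write $\partial=d/dz$. A series $f(z)=\sum_{n\ge0}a_nz^n/n!$ with algebraic coefficients is an \emph{$E$-function} when, for some constant $c>0$:
\begin{enumerate}
\item[(i)] a non-zero operator of $\Qbar(z)[\partial]$ annihilates $f$;
\item[(ii)] for every $n$, all the conjugates of $a_n$ have modulus at most $c^{n+1}$;
\item[(iii)] for every $n$, the numbers $a_0,\ldots,a_n$ have a common denominator at most $c^{n+1}$.
\end{enumerate}
Such a function is entire. An algebraic number $\alpha$ is called \emph{exceptional} for $f$ if $f(\alpha)$ is algebraic. The origin always is, and there may be others, such as $1$ for $(z-1)e^z$. The Siegel--Shidlovskii Theorem \cite{Sh} does not locate them in general, since it concerns all the components of a solution of a differential system at once, and only away from the singularities. The problem was settled by Adamczewski and Rivoal \cite[Theorem~2]{AR}.

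\begin{thm}[Adamczewski--Rivoal]\label{thm:main}
There is an algorithm that takes an $E$-function $f$ and decides whether $f$ is transcendental. When it is, the algorithm returns the exceptional points $\alpha$ of $f$, which are finite in number, and the value $f(\alpha)$ at each of them.
\end{thm}

Our purpose is to give a simpler proof of Theorem~\ref{thm:main}. Let $s\ge0$ be the least integer such that $1,f,f',\ldots,f^{(s)}$ are linearly dependent over $\Qbar(z)$. We can then write
\begin{equation}\label{eq:min}
p_sf^{(s)}+\cdots+p_1f'+p_0f=q,
\end{equation}
where $p_0,\ldots,p_s,q\in\Qbar[z]$ have no common root and $p_s\neq0$. This relation is unique up to a constant factor, and we call it the \emph{minimal equation} of $f$. Our main observation is that the answer can be read directly from it.

\begin{thm}\label{thm:gcd}
Let $f$ be a transcendental $E$-function with minimal equation \eqref{eq:min}. A number $\alpha\in\Qbar^*$ is exceptional for $f$ if and only if
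$$
p_1(\alpha)=\cdots=p_s(\alpha)=0 .
$$
In that case, $p_0(\alpha)\neq0$ and $f(\alpha)=q(\alpha)/p_0(\alpha)$.
\end{thm}

The only result we quote, apart from textbook facts, is the following one \cite[Theorems~2.1 and~2.5]{Be}. The holomorphy is due to Andr\'e \cite{An}. So is the vanishing when the point and the Taylor coefficients are rational, and the general case is due to Beukers.

\begin{thm}[Andr\'e, Beukers]\label{thm:AB}
Let $g$ be a non-zero $E$-function, and let $M\in\Qbar(z)[\partial]$ be a non-zero operator of least order such that $Mg=0$. If $\alpha\in\Qbar^*$ and $g(\alpha)=0$, then $M$ has a basis of solutions that are holomorphic at $\alpha$ and vanish at $\alpha$.
\end{thm}

Let us compare with the earlier proofs. In \cite{AR}, the minimal homogeneous equation of $f$ is computed first, by means of Grigoriev's degree bound \cite{Gr} and of the multiplicity estimate of Bertrand and Beukers \cite{BB}, made effective in \cite{BCY}. Equation \eqref{eq:min} is derived from it by finding the rational solutions of a differential system. The exceptional points are then obtained from Beukers' linear independence theorem and his procedure for removing singularities \cite[Corollary~1.4 and Theorem~1.5]{Be}, both of which he deduces from Theorem~\ref{thm:AB}. Bostan, Rivoal and Salvy \cite{BRS1} replaced Grigoriev's bound by a fully explicit one, based on generalized exponents and the generalized Fuchs relation. In \cite{BRS2} they turned the method into a practical algorithm, with the same three stages. More general problems are solved in \cite{FR1,AF} with the help of the Hrushovski--Feng algorithm. None of these tools is used here: the first two stages become a single elementary argument, and the third becomes a gcd.

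The closest statements to Theorem~\ref{thm:gcd} that we know of are its case $s=1$, noted in the introduction of \cite{AR}, and a result of Fischler and Rivoal \cite[Proposition~2]{FR2}: for $\alpha\in\Qbar^*$, one has $p_s(\alpha)=0$ if and only if $1,f(\alpha),\ldots,f^{(s-1)}(\alpha)$ are linearly dependent over $\Qbar$. We have not found Theorem~\ref{thm:gcd} itself in the literature. On the other hand, the ideas by which we compute \eqref{eq:min} are classical. Lemma~\ref{lem:closure} and the zero test of Step~3 are standard for $D$-finite series (see \cite{St} and \cite[\S2.1]{BRS2}). Lemma~\ref{lem:local} and the use of Wronskian minors come from the factorization method of Markov, Bendixson and Beke \cite[Chapter~4]{PS}, which also underlies \cite{Gr}. The use of the logarithmic derivative of the Wronskian to bound degrees goes back to Fabry; see \cite[\S1.4]{BRS2} for this history. We prove all that we need of these ideas, in a form that treats the inhomogeneous equation directly.

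\medskip

The proof has four steps. Step~1 fixes the conventions. Step~2 bounds the degrees of the polynomials in \eqref{eq:min}, and Step~3 computes them. Step~4, which proves Theorem~\ref{thm:gcd} and concludes, can be read immediately after Step~1. We end with some remarks and examples.

\section{Step 1: Setting up the problem}

\subsection{What is given?}
Our conventions are those of \cite[\S2]{AR}. An algebraic number is specified by a non-zero polynomial over $\mathbb Q$ of which it is a root, and by an approximation that singles out this root. With such data one can perform field operations, test equality, bound moduli and find the roots of polynomials. The function $f$ is specified by a non-zero operator $L\in\Qbar(z)[\partial]$ with $Lf=0$, and by enough Taylor coefficients for all the others to be computable from $L$. That $f$ is an $E$-function is part of the hypothesis. We denote by $r$ the order of $L$, so that $s\le r$.

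By a \emph{solution} of an operator, we mean a solution holomorphic on some disc of $\C$, which we may shrink when convenient.

\subsection{What does minimality imply?}
First, $f$ is transcendental if and only if $s\ge1$. Indeed, $s=0$ means that $f\in\Qbar(z)$, while an entire function that is algebraic over $\C(z)$ has polynomial growth and is therefore a polynomial.

Next, put $H=p_s\partial^s+\cdots+p_1\partial+p_0$, so that $Hf=q$. For any $M\in\Qbar(z)[\partial]$,
\begin{equation}\label{eq:div}
Mf\in\Qbar(z)\quad\Longrightarrow\quad\text{every solution of $Hy=0$ is a solution of $My=0$.}
\end{equation}
To see this, write $M=AH+B$ by Euclidean division, with $B$ of order less than $s$. Then $Bf=Mf-A(q)$ is rational, so $B=0$ by the definition of $s$.

\section{Step 2: Bounding the degree of the minimal equation}

\subsection{An auxiliary operator}

\begin{lem}\label{lem:closure}
Let $F_1,\ldots,F_\ell$ be given polynomials, with coefficients in $\Qbar(z)$, in finitely many unknown functions $y_i$ and their derivatives. One can compute a monic operator $\Lambda\in\Qbar(z)[\partial]$ that annihilates $F_1,\ldots,F_\ell$ whenever all the $y_i$ are solutions of $L$.
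\end{lem}

\begin{proof}
Let $n$ bound the total degrees of $F_1,\ldots,F_\ell$. Let $V$ be the finite-dimensional $\Qbar(z)$-vector space of polynomials of degree at most $n$ in the symbols $y_i^{(j)}$, $j<r$. Using $Ly_i=0$ to eliminate the derivatives of order at least $r$, we write the vector $F=(F_1,\ldots,F_\ell)$ and its successive derivatives as explicit elements of $V^\ell$. The first linear dependence among $F,F',F'',\ldots$ gives $\Lambda$.
\end{proof}

\subsection{Residues of logarithmic derivatives}
Let $u\neq0$ be holomorphic on a disc, and suppose that $u'/u$ extends meromorphically to a domain containing a point $x\in\C\cup\{\infty\}$. We then denote by $\rho_x(u)$ the residue of the form $du/u$ at $x$. Thus $\rho_x(uv)=\rho_x(u)+\rho_x(v)$. If $u$ is holomorphic at $x$, then $\rho_x(u)=\ord_xu$, and if $p$ is a non-zero polynomial, then $\rho_\infty(p)=-\deg p$.

The following computation will serve both here and in Step~4. Let $\Lambda=\sum_{j=0}^m\lambda_j\partial^j$ be a non-zero operator over $\Qbar(z)$, let $x\in\Qbar$, put $t=z-x$, and let $k\ge1$ be an integer. Let $J_k$ be the set of indices $j$ for which $\ord_x\lambda_j-jk$ is minimal, with $\ord_x0=+\infty$. Writing $\lambda_j^*$ for the first non-zero Laurent coefficient of $\lambda_j$ at $x$, we set
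$$
I_k(X)=\sum_{j\in J_k}\lambda_j^*\,\varphi_{j,k}(X),
\qquad
\varphi_{j,k}(X)=\begin{cases}X(X-1)\cdots(X-j+1)&\text{if }k=1,\\ X^j&\text{if }k\ge2.\end{cases}
$$
Since $\varphi_{j,k}$ has degree $j$, the polynomial $I_k\in\Qbar[X]$ is non-zero, of degree at most $m$. For $k=1$ it is the usual indicial polynomial. For $u$ as above and $\gamma\in\C$, possibly zero,
\begin{equation}\label{eq:ind}
\Lambda u=0\ \text{ and }\ u'/u=\gamma t^{-k}+O(t^{1-k})\quad\Longrightarrow\quad I_k(\gamma)=0 .
\end{equation}
Indeed, the quotients $w_j=u^{(j)}/u$ satisfy $w_0=1$ and $w_{j+1}=w_j'+w_1w_j$. By induction they are meromorphic at $x$, and $w_j=\varphi_{j,k}(\gamma)t^{-jk}+O(t^{1-jk})$. If $\mu=\min_j(\ord_x\lambda_j-jk)$, the coefficient of $t^\mu$ in $\sum_j\lambda_jw_j=0$ is therefore $I_k(\gamma)$.

\begin{lem}\label{lem:local}
Given a non-zero $\Lambda\in\Qbar(z)[\partial]$ and $x\in\Qbar\cup\{\infty\}$, one can compute a finite set $\E_x(\Lambda)\subset\Qbar$ that contains $\rho_x(u)$ for every solution $u$ of $\Lambda$ for which $\rho_x(u)$ is defined.
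\end{lem}

\begin{proof}
The residue of a form does not depend on the local coordinate. After the change of variable $z\mapsto1/z$ if necessary, we may thus assume that $x$ is finite. We may also assume that $\lambda_m=1$. Choose an integer $K\ge1$ such that $\ord_x\lambda_j\ge-K$ for all $j$. For $k>K$ we have $J_k=\{m\}$, so that $I_k=X^m$ has no non-zero root. By \eqref{eq:ind}, it follows that $u'/u=O(t^{-K})$.

It is now enough to prove the lemma for the solutions such that $u'/u=O(t^{-k})$, where $k\ge1$ is given. We do so by induction on $k$, for all operators at once. Write $u'/u=\gamma t^{-k}+O(t^{1-k})$. By \eqref{eq:ind}, $\gamma$ is one of the finitely many roots of $I_k$. If $k=1$, then $\rho_x(u)=\gamma$ and we are done. If $k\ge2$, the function $v=u\exp\big(\gamma t^{1-k}/(k-1)\big)$ satisfies
$$
\sum_{j=0}^m\lambda_j(\partial+\gamma t^{-k})^jv=0,\qquad
\frac{v'}{v}=\frac{u'}{u}-\gamma t^{-k}=O(t^{-(k-1)}),\qquad
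\rho_x(v)=\rho_x(u).
$$
We apply the induction hypothesis to this new operator for each root $\gamma$ of $I_k$, and take the union of the resulting sets.
\end{proof}

\subsection{The bound}

\begin{lem}\label{lem:degree}
One can compute from $L$ an integer $d$ that bounds the degrees of $p_0,\ldots,p_s,q$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:closure} to all the minors of the matrix $(y_i^{(j)})_{0\le i,j\le r}$, including the empty minor $1$. Let $\Lambda$ be the monic operator obtained, and let $S\subset\Qbar$ be the set of poles of its coefficients. By Lemma~\ref{lem:local}, we can compute an integer $C\ge0$ that bounds the moduli of the elements of $\E_x(\Lambda)$ for all $x\in S\cup\{\infty\}$. We claim that $d=C(|S|+1)$ is suitable.

Let $y_1,\ldots,y_s$ be a basis of solutions of $H$ on a disc where $p_s$ does not vanish. They are solutions of $L$ by \eqref{eq:div}, and so is $y_0=f$. Their Wronskian $W=\det(y_i^{(j-1)})_{1\le i,j\le s}$ is non-zero and satisfies $W'/W=-p_{s-1}/p_s$ (if $s=0$, then $W=1$). Hence $h=W/p_s$ has a rational logarithmic derivative. Now
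$$
\begin{pmatrix}
f&f'&\cdots&f^{(s)}&-1\\
y_1&y_1'&\cdots&y_1^{(s)}&0\\
\vdots&\vdots&&\vdots&\vdots\\
y_s&y_s'&\cdots&y_s^{(s)}&0
\end{pmatrix}
\begin{pmatrix}p_0\\ \vdots\\ p_s\\ q\end{pmatrix}=0 .
$$
This matrix has $s+1$ rows and $s+2$ columns, and deleting the column of $s$-th derivatives leaves the determinant $\pm W=\pm hp_s\neq0$. By Cramer's rule, its maximal minors are therefore $hp_0,\ldots,hp_s,hq$, up to sign. Expanding along the last column when it is present, we see that each of them is also, up to sign, a minor of $(y_i^{(j)})_{0\le i,j\le s}$. Since $s\le r$, we obtain
$$
\Lambda(hp)=0\qquad\text{for all }p\in\mathcal P:=\{p_0,\ldots,p_s,q\}.
$$

Let $x\in\C$. Some $p\in\mathcal P$ does not vanish at $x$, and then $\rho_x(h)=\rho_x(hp)$. If $x\in S$, this number has modulus at most $C$. If $x\notin S$, it is a non-negative integer, because the solution $hp$ of $\Lambda$ can be continued holomorphically to $x$. The residues of the rational form $dh/h$ add up to zero, so $\operatorname{Re}\rho_\infty(h)\le C|S|$. Consequently, every non-zero $p\in\mathcal P$ satisfies
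\[
\deg p=\rho_\infty(h)-\rho_\infty(hp)\le C|S|+C. \qedhere
\]
\end{proof}

\section{Step 3: Finding the minimal equation}

By Lemma~\ref{lem:closure}, we compute a monic operator $\widetilde\Lambda$ that annihilates $z^i$ and $z^if^{(j)}$ for all $0\le i\le d$ and $0\le j\le r$. By Lemma~\ref{lem:local}, we compute a positive integer $N$ larger than the moduli of the elements of $\E_0(\widetilde\Lambda)$. For $n\le r$, consider
$$
R=P_nf^{(n)}+\cdots+P_0f-Q,
$$
where $P_0,\ldots,P_n,Q\in\Qbar[z]$ have degree at most $d$. This is an entire solution of $\widetilde\Lambda$. If it is not zero, then $\ord_0R=\rho_0(R)<N$. Thus $R=0$ if and only if the first $N$ Taylor coefficients of $R$ vanish. This condition is an explicit finite system of linear equations in the coefficients of $P_0,\ldots,P_n,Q$.

We solve this system for $n=0,1,\ldots$ until a non-zero solution appears. There is none for $n<s$, by the definition of $s$, and there is one for $n=s$, by Lemma~\ref{lem:degree}. Dividing the polynomials found by their gcd, we obtain \eqref{eq:min}.

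\section{Step 4: Reading off the exceptional values}

\begin{proof}[Proof of Theorem~\ref{thm:gcd}]
Suppose that $p_1,\ldots,p_s$ vanish at $\alpha$. Then \eqref{eq:min} gives $p_0(\alpha)f(\alpha)=q(\alpha)$. We have $p_0(\alpha)\ne0$, since otherwise $\alpha$ would be a common root of $p_0,\ldots,p_s,q$. Hence $f(\alpha)=q(\alpha)/p_0(\alpha)$ is algebraic.

Conversely, suppose that $\beta=f(\alpha)$ is algebraic. Then $f-\beta$ is a non-zero $E$-function that vanishes at $\alpha$. Let $M$ be a non-zero operator of least order annihilating it. As $Mf=\beta M(1)$ is rational, \eqref{eq:div} and Theorem~\ref{thm:AB} show that all the solutions of $H$ near $\alpha$ are holomorphic at $\alpha$ and vanish there. They form a space of dimension $s$. By Gaussian elimination on the Taylor expansions, this space has a basis whose orders at $\alpha$ are
$$
1\le e_1<e_2<\cdots<e_s .
$$
By \eqref{eq:ind}, these $s$ positive integers are roots of the indicial polynomial $I_1$ of $H$ at $\alpha$. Being non-zero and of degree at most $s$, this polynomial has no other root, so $I_1(0)\neq0$. But $\varphi_{j,1}(0)=0$ for all $j\ge1$, and therefore $0\in J_1$. By the definition of $J_1$, this means that
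\begin{equation}\label{eq:ord}
\ord_\alpha p_j\ \ge\ j+\ord_\alpha p_0\ \ge\ j\qquad(1\le j\le s).
\end{equation}
In particular, $p_1,\ldots,p_s$ vanish at $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm computes \eqref{eq:min} by Steps~2 and~3. If $s=0$, it reports that $f$ is not transcendental. If $s\ge1$, it reports that $f$ is transcendental and computes $\Delta=\gcd(p_1,\ldots,p_s)$, which is non-zero because $p_s\neq0$. It returns the pair $(0,f(0))$ and the pairs $\big(\alpha,q(\alpha)/p_0(\alpha)\big)$, where $\alpha$ runs through the non-zero roots of $\Delta$. By Theorem~\ref{thm:gcd}, this finite list is the required one.
\end{proof}

\section{Some remarks}

Steps~2 and~3 are short because Theorem~\ref{thm:main} only requires $d$ and $N$ to be computable. It does not require a closed formula for $d$, as in \cite{BRS1}, nor a value of $N$ that is linear in $d$, as in \cite{BB,BCY}. We make no claim of efficiency for these steps, since $\Lambda$ and $\widetilde\Lambda$ may have very large order. In practice one should compute \eqref{eq:min} by the method of \cite{BRS2}, and then apply Theorem~\ref{thm:gcd} in place of the removal of singularities.

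By \eqref{eq:ord}, each non-zero exceptional point is a root of $p_s$ of multiplicity at least $s$. A transcendental $E$-function thus has at most $(\deg p_s)/s$ such points, which sharpens the bound $\deg p_s$ noted in \cite{AR}.

If the Taylor coefficients of $f$ lie in a number field $\K$, the linear systems of Step~3 are defined over $\K$, and \eqref{eq:min} can be taken over $\K[z]$. Theorem~\ref{thm:gcd} then gives back the known fact, recalled in \cite{AR}, that $f(\alpha)\in\K(\alpha)$ at every exceptional point $\alpha$.

\section{Examples}

The first two functions below, and their minimal equations, are taken from \cite[\S7]{AR}.

\medskip

$\bullet$ The $E$-function
$$
f(z)=\sum_{n\ge0}\frac{n^2\binom{2n}{n}}{(n+1)^2}\,\frac{(z/2)^{n+1}}{n!}
$$
has the minimal equation
$$
z(z-1)^2f''-(z-1)(2z^2-z+1)f'+z(z+1)f=\tfrac12z(z+1).
$$
Here $\Delta=z-1$. The only non-zero exceptional point is $1$, and $f(1)=q(1)/p_0(1)=\frac12$. In \cite{AR}, evaluation at $z=1$ appears as a shortcut available in this example. Theorem~\ref{thm:gcd} shows that every non-zero exceptional point of every transcendental $E$-function is found in this way.

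\medskip

$\bullet$ For distinct positive integers $a$ and $b$, the function $f(z)=z^ae^{az}+z^be^{bz}$ has the minimal equation
$$
z^2(1+z)f''+z\big(1-(a+b)(1+z)^2\big)f'+ab(1+z)^3f=0 .
$$
The point $-1$ is a singularity, but $p_1(-1)=-1$, so $f(-1)$ is transcendental. We have $\Delta=z$, and the origin is the only exceptional point.

\medskip

$\bullet$ It is essential to allow a right-hand side in \eqref{eq:min}. The homogeneous equation of least order for $f(z)=1+(z-1)e^z$ is $zf''-(z+1)f'=0$, for which $1$ is an ordinary point. The minimal equation is $(z-1)f'-zf=-z$, and it reveals the exceptional value $f(1)=1$.

\end{document}
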